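\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathfrak{Re}}
\newcommand{\im}{\mathfrak{Im}}
\title{Spin(7) Instantons with Arbitrary Compact Structure Group\\ for the Stenzel Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Spin(5)-invariant Spin(7) instantons on the Stenzel manifold $T^{\star}S^{4}$, for every compact connected structure group and every phase of the holomorphic volume form. We identify them with the Spin(4)-invariant solutions of the Kapustin-Witten equations on a $4$-ball. We prove that they are all asymptotically conical, compute the dimension of the moduli space and the codimension of its Hermitian Yang-Mills (HYM) locus, and decide exactly when it is compact. The zero set of a moment map in the framed moduli space is a closed ball with its bubbles removed from the boundary. For a large class of bundles this is the whole space. For SO(3) we obtain every solution in closed form. Finally, we show that bubbling limits need not be HYM.
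\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Summary}
A Calabi-Yau $4$-fold carries a circle of Cayley forms
\[
\Phi_{\theta}=\tfrac12\omega^{2}+\re(e^{-i\theta}\Omega),\qquad \theta\in[0,2\pi),
\]
and an HYM connection solves the Spin(7) instanton equation $\star F=-\Phi_{\theta}\wedge F$ for each of them. Over a compact base, a bundle with an HYM connection has no other Spin(7) instantons (Lewis \cite{Lewis}). This fails on the Stenzel manifold (Papoulias \cite{Pap}, see also \cite{Thesis}). For $\theta=0$ and structure group SO(3), Papoulias showed that the nonflat SO(5)-invariant instantons form two families, each with one HYM member. The first is an interval $[-x,x]$, obtained by ODE comparison, where $x$ is only located in $(0,1/(2\,\mathrm{artanh}\frac12))$. The second is an explicit half-open interval which degenerates to the HYM member of the first. He suggested that such limits should be HYM in general. The related classifications on other cohomogeneity one spaces (Lotay-Oliveira \cite{Lot}, Stein \cite{Stein}, Chi-Sol\'e-Farr\'e \cite{Chi}) also concern structure groups of rank one.

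We treat every compact connected group $G$, every equivariant bundle and every phase. The bundles $P_{\mu}$ are indexed by homomorphisms $\mu:\Spin(4)\to G$. Let $Z_{\mu}$ be the centraliser of $\mu$ and $Z_{\lambda}$ that of $\lambda=\mu|_{\Spin(3)}$. Let $d$ be the multiplicity of the $3$-dimensional representation of Spin(3) in $\g$, and put
\[
n=d-\dim Z_{\lambda}+\dim Z_{\mu}.
\]
The moduli space of invariant instantons is the quotient of a framed moduli space $\Mt$ by $Z_{\mu}$.

In section 2 we identify $\Mt$ with a space of solutions of the Kapustin-Witten equations (theorem \ref{KW}). In section 3 we show, with no hypothesis at infinity, that every invariant instanton has quadratic curvature decay and converges to a $\mathrm{G}_{2}$ instanton on the link (theorem \ref{AC}). Section 4 contains the main results, for any nontrivial $\mu$.
\begin{itemize}
\item The instantons asymptotic to the canonical connection form a $d$-manifold, in which the HYM connections have codimension $n\ge1$. The space $\Mt$ is compact unless $\theta=0$ or $\pi$, and we determine the noncompact cases exactly (theorem \ref{General}).
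\item The \emph{balanced} instantons, those for which a moment map vanishes, form a closed $n$-ball with a closed subset of the boundary removed. The removed points are the invariant instantons on $\R^{4}$ that bubble off along $S^{4}$. If $\dim Z_{\lambda}=\dim Z_{\mu}$, this is all of $\Mt$ (theorem \ref{Ball}). The classification of \cite{Pap} is an instance with $n=1$.
\item For SO(3), all solutions are given by rational functions of one radial variable, at every phase. In particular $x=1/\sqrt3$ (theorem \ref{Explicit}).
\item Instantons with holonomy $\mathrm{G}_{2}$ can bubble to an instanton with holonomy $\mathrm{G}_{2}$ which is not HYM (theorem \ref{Limits}). So the suggestion of \cite{Pap} fails in higher rank.
\end{itemize}
Two questions remain open. When $\dim Z_{\lambda}>\dim Z_{\mu}$, we do not determine the homeomorphism type of $\Mt$ outside the balanced locus. We also prove nothing about instantons without symmetry.

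Several of our tools come from elsewhere. The holomorphic Chern-Simons functional goes back to Donaldson-Thomas \cite{DT}. The Kapustin-Witten equations \cite{KW} are a known reduction of the flat Spin(7) equations (see Harland-Popov \cite{HP} for homogeneous variants). Their reading as a gradient flow whose unstable manifolds are Lefschetz thimbles is due to Witten \cite{Witten}. Their rotationally invariant SU(2) solutions were studied by He \cite{He}, who found the first integral used in section \ref{SO3} and rational solutions at special phases. The gradient form of Nahm's equations used in section \ref{Bubbles} is that of Kronheimer \cite{Kron}.

\subsection{The Stenzel Manifold}
We recall the geometry of $X^{8}=\{z\in\C^{5}:\sum z_{j}^{2}=1\}\cong T^{\star}S^{4}$ from (Stenzel \cite{Stenz}) and (Papoulias \cite{Pap}, section 1.2). The Spin(5)-orbits are met by the ray $(R_{+},iR_{-},0,0,0)$, where $R_{+}=\cosh\tau$ and $R_{-}=t=\sinh\tau$. The stabiliser is Spin(3) for $\tau>0$ and Spin(4) for $\tau=0$. With $C_{ab}=e_{ab}-e_{ba}$ and $i=1,2,3$, put
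\[
Y_{0}=C_{12},\quad Y_{i}=C_{1,i+2},\quad N_{i}=C_{2,i+2},\quad (K_{1},K_{2},K_{3})=-(C_{45},C_{53},C_{34}).
\]
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The $K_{i}$ span $\mathfrak{spin}(3)$, commute with $Y_{0}$ and rotate the triples $Y_{i}$, $N_{i}$, $K_{i}$ in the standard way. Furthermore:
\begin{equation}\label{Brackets}
[Y_{j},Y_{k}]=[N_{j},N_{k}]=K_{i},\quad [Y_{i},N_{l}]=-\delta_{il}Y_{0},\quad [Y_{0},Y_{i}]=-N_{i},\quad [Y_{0},N_{i}]=Y_{i}.
\end{equation}
The triples $\frac12(K_{i}\pm N_{i})$ generate the two factors $\mathrm{Sp}(1)_{\pm}$ of Spin(4).

Let $\eta^{0},\eta^{i},\sigma^{i}$ be dual to $Y_{0},Y_{i},N_{i}$. The forms $\zeta^{0}=d\tau+i\eta^{0}$ and $\zeta^{i}=R_{+}\eta^{i}+iR_{-}\sigma^{i}$ have type $(1,0)$, and the Calabi-Yau structure is
\[
\omega=\frac{i}{2}\Big(h^{-3}\zeta^{0}\wedge\bar\zeta^{0}+h\sum_{i}\zeta^{i}\wedge\bar\zeta^{i}\Big)=Q_{\tau}\,d\tau\wedge\eta^{0}+Q\sum_{i}\eta^{i}\wedge\sigma^{i},\qquad \Omega=-i\zeta^{0123},
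\]
where $Q=t(1+\frac23t^{2})^{1/4}$, $h=Q/(R_{+}R_{-})$ and $Q_{\tau}=h^{-3}$. The distance to $S^{4}$ grows like $t^{3/4}$. The form $\Phi_{\theta}$ restricts to $\cos\theta$ times the volume form of $S^{4}$, so $S^{4}$ is Cayley only for $\theta=0,\pi$.

We will use the radial variable $s\in(-\infty,0)$ defined by
\begin{equation}\label{s}
t=\frac{\sqrt{3/2}}{\sinh|s|}=\frac{\sqrt6\,e^{s}}{1-e^{2s}},\qquad\text{so that}\qquad\frac{ds}{d\tau}=\frac{R_{+}R_{-}}{Q^{2}}.
\end{equation}
It identifies a fibre of $T^{\star}S^{4}$ diffeomorphically with the open unit ball, on which $e^{s}$ is the radius. A prime denotes $d/ds$. We set
\[
u=e^{2s},\qquad m=R_{+}R_{-}Q,\qquad p=\frac{m'}{m}=\coth|s|\Big(2+\frac{t^{2}}{1+t^{2}}+\frac{t^{2}}{3+2t^{2}}\Big).
\]
Thus $p\ge2$, $p$ is analytic in $u$ with value $2$ at $u=0$, and $|s|p=\frac72+O(s^{2})$ as $s\to0$.

\section{Spin(5)-Invariant Instantons with Structure Group $G$: Preliminaries}
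\subsection{Cohomogeneity One Bundles and Invariant Connections}
Since $X^{8}$ retracts equivariantly onto $S^{4}$, every equivariant $G$-bundle has the form
\[
P_{\mu}=\Spin(5)\times_{\Spin(4)}(\R^{4}\times G).
\]
Fix an invariant inner product on $\g$ and put $\rho_{i}=d\mu(K_{i})$, $w_{i}=d\mu(N_{i})$ and $e^{\pm}=\frac12(\rho\pm w)$. Then $e^{\pm}\ne0$ exactly when $\mu$ is nontrivial on $\mathrm{Sp}(1)_{\pm}$. Define
\[
V=\Big\{v\in\g^{3}:[\rho_{a},v_{b}]=\sum_{c}\epsilon_{abc}v_{c}\Big\},\qquad (v\times\tilde v)_{i}=\tfrac12\big([v_{j},\tilde v_{k}]+[\tilde v_{j},v_{k}]\big).
\]
We have $\dim V=d$. The product $\times$ on $V$ is commutative and $Z_{\lambda}$-equivariant with unit $\rho$, and $\ip{v\times\tilde v}{\hat v}$ is totally symmetric. We extend $\times$ and $\ip{\cdot}{\cdot}$ complex bilinearly to $V_{\C}$, and write $|\cdot|$ for the Hermitian norm. By (\ref{Brackets}), the extensions of $\lambda$ to Spin(4) correspond to the points of
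\[
\mathcal{C}=\{v\in V:v\times v=\rho\}.
\]
These all satisfy $|v|^{2}=\ip{\rho}{v\times v}=|\rho|^{2}$.

Parallel transport along rays from $S^{4}$ puts any invariant connection in radial gauge. The remaining equivariant gauge transformations are the constants in $Z_{\mu}$. By Wang's theorem \cite{Wang}, such a connection is given over $X^{8}-S^{4}$ by
\[
A=A^{\mathrm{can}}+c\,\eta^{0}+\sum_{i}(a_{i}\eta^{i}+b_{i}\sigma^{i}),\qquad a(\tau),b(\tau)\in V,\quad c(\tau)\in\z_{\lambda},
\]
where $A^{\mathrm{can}}=d\lambda$ is the canonical connection. Using (\ref{Brackets}), its curvature is:
\begin{equation}\label{Curv}
\begin{gathered}
F(Y_{j},Y_{k})=(a\times a-\rho)_{i},\quad F(N_{j},N_{k})=(b\times b-\rho)_{i},\quad F(Y_{i},N_{l})=[a_{i},b_{l}]+\delta_{il}c,\\
F(Y_{0},Y_{i})=[c,a_{i}]+b_{i},\qquad F(Y_{0},N_{i})=[c,b_{i}]-a_{i},
\end{gathered}
\end{equation}
together with the radial components $c_{\tau},a_{\tau},b_{\tau}$.

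We write $\Mt$ for the set of smooth invariant $\Phi_{\theta}$-instantons on $P_{\mu}$ in radial gauge, with the $C^{\infty}_{\mathrm{loc}}$ topology. The moduli space is $\Mt/Z_{\mu}$.

\subsection{The Invariant ODEs: Derivation}
Introduce the variables
\[
\beta=R_{+}b,\qquad\alpha=-R_{-}a,\qquad W=\beta+i\alpha\in V_{\C},\qquad\varphi=c\,\frac{d\tau}{ds}\in\z_{\lambda},
\]
and the functions
\[
\xi(W)=e^{i\theta}(\overline W\times\overline W-\rho),\qquad M(W)=\sum_{i}[\alpha_{i},\beta_{i}]\in\z_{\lambda}.
\]
\begin{proposition}\label{ODEprop}
The connection $A$ is a $\Phi_{\theta}$-instanton over $X^{8}-S^{4}$ if and only if
\begin{equation}\label{ODE}
W'=\xi(W)-i[\varphi,W],\qquad\varphi'=M(W)-p\varphi.
\end{equation}
A solution is HYM if and only if $\xi(W)\equiv0$.
\end{proposition}
\begin{proof}
The frame dual to the $(0,1)$-forms $h^{-3/2}\bar\zeta^{0}$, $h^{1/2}\bar\zeta^{i}$ is
\[
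\bar E_{0}=\frac{h^{3/2}}{2}(\partial_{\tau}+iY_{0}),\qquad\bar E_{i}=\frac{i}{2R_{+}R_{-}h^{1/2}}(R_{+}N_{i}-iR_{-}Y_{i}).
\]
Decomposing $\star F=-\Phi_{\theta}\wedge F$ by type gives the usual form of the equation:
\[
\Lambda_{\omega}F=0,\qquad F(\bar E_{0},\bar E_{i})=-ie^{i\theta}\,\overline{F(\bar E_{j},\bar E_{k})}.
\]
From (\ref{Curv}) and $R_{+}^{2}-R_{-}^{2}=1$ we obtain:
\[
F(\bar E_{0},\bar E_{i})=\frac{ih}{4R_{+}R_{-}}(W_{\tau}+i[c,W])_{i},\qquad F(\bar E_{j},\bar E_{k})=\frac{(\rho-W\times W)_{i}}{4R_{+}^{2}R_{-}^{2}h}.
\]
Since $ds/d\tau=1/(R_{+}R_{-}h^{2})$, this gives the first equation and the HYM criterion. Also
\[
\Lambda_{\omega}F=\frac{c_{\tau}}{Q_{\tau}}+\frac{1}{Q}\Big(3c-\frac{M}{R_{+}R_{-}}\Big),
\]
which vanishes exactly when $(Q^{3}c)_{\tau}=R_{+}^{2}R_{-}^{2}M/Q$. As $Q^{3}c=m\varphi$, this reads $(m\varphi)'=mM$.
\end{proof}
The substitution $(W,\theta)\mapsto(-W,\theta+\pi)$ preserves (\ref{ODE}) and exchanges $e^{+}$ with $e^{-}$.

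\subsection{Extendibility Across the Singular Orbit}
Give the unit ball $B^{4}$ the smooth metric $m(ds^{2}+g_{S^{3}})$ and the orientation $ds\wedge\sigma^{123}$. To $A$ we associate a Spin(4)-invariant connection and $1$-form on $(B^{4}-0)\times G$:
\[
B=A^{\mathrm{can}}+\sum_{i}\beta_{i}\sigma^{i},\qquad\Psi=\varphi\,ds+\sum_{i}\alpha_{i}\sigma^{i}.
\]
\begin{theorem}\label{KW}
The map $A\mapsto(B,\Psi)$ is a bijection from $\Mt$ to the set of smooth invariant solutions on $B^{4}$, in radial gauge, of the Kapustin-Witten equations
\begin{equation}\label{KWeq}
\star F_{B+i\Psi}=e^{i\theta}\,\overline{F_{B+i\Psi}},\qquad d_{B}^{\star}\Psi=0.
\end{equation}
Both sets are identified with the solutions of (\ref{ODE}) on $(-\infty,0)$ which converge exponentially to $(w,0)$ as $s\to-\infty$.
\end{theorem}
\begin{proof}
The curvature of $B+i\Psi$ has components $W'+i[\varphi,W]$ on $(\partial_{s},N_{i})$ and $W\times W-\rho$ on $(N_{j},N_{k})$. Moreover $-m^{2}d_{B}^{\star}\Psi=(m\varphi)'-mM$. So (\ref{KWeq}) is (\ref{ODE}) away from the origin.

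We next compare smoothness. An invariant connection on $P_{\mu}$ is determined by its restriction $B_{0}$ to the fibre $\R^{4}$ and by its values $\Psi_{0}$, along that fibre, on the vector fields generated by $\mathrm{span}(Y_{0},\dots,Y_{3})\cong\R^{4}$. It is smooth if and only if $B_{0}$ and $\Psi_{0}$ are. Relative to the product connection, and viewing $\Psi_{0}$ as a $1$-form on the fibre, we have
\[
B_{0}=\sum_{i}(b_{i}-w_{i})\sigma^{i},\qquad\Psi_{0}=c\,dt+\sum_{i}\alpha_{i}\sigma^{i},
\]
and hence
\[
B-B_{0}=(R_{+}-1)\Big(B_{0}+\sum_{i}w_{i}\sigma^{i}\Big),\qquad\Psi-\Psi_{0}=\frac{R_{+}^{-1}-1}{t^{2}}\,\Psi_{0}(t\partial_{t})\,t\,dt.
\]
The functions $(R_{+}^{\pm1}-1)/t^{2}$ are smooth on $\R^{4}$. So is the form $t^{2}\sum w_{i}\sigma^{i}$, which is a constant multiple of $d\mu(x\wedge dx)$. The inverse formulae are the same with $R_{+}$ replaced by $R_{+}^{-1}$. Therefore $A$ is smooth if and only if $(B,\Psi)$ is, and then $(W-w,\varphi)=O(e^{s})$.

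Conversely, let a solution satisfy $(W-w,\varphi)=O(e^{\delta s})$ with $\delta>0$. By (\ref{ODE}), its derivative obeys the same bound. In terms of $r=e^{s}$, the forms $B,\Psi$ are $O(r^{\delta-1})$ with gradients $O(r^{\delta-2})$. They thus lie in $W^{1,q}$ for some $q>2$. By Uhlenbeck's theorem \cite{Uh}, a $W^{2,q}$ gauge transformation near $0$ puts $B$ in Coulomb gauge. There (\ref{KWeq}) is elliptic, and bootstrapping from $q>2$ makes the pair smooth. Now return to radial gauge by a smooth transformation. The composite transformation is continuous at $0$, and it is constant on rays because it relates two radial gauges. So it is constant, and $(B,\Psi)$ was already smooth.
\end{proof}
If $\mu$ is trivial, then $V=0$ and $m\varphi$ is constant, so only the flat connection occurs. \emph{From now on $\mu$ is nontrivial}, that is $\rho\ne0$. We write $y=(W,\varphi)$. Constants $C$ depend only on $\g$ and $\rho$ unless a particular solution is under discussion.

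\section{Analysis of the Invariant ODEs}
\subsection{Elementary Observations}
Consider the holomorphic function
\[
\mathcal{S}(W)=\tfrac13\ip{W\times W}{W}-\ip{\rho}{W}.
\]
For $\chi\in\z_{\lambda}$, the gradients with respect to the real inner product on $V_{\C}$ are
\begin{equation}\label{Grad}
\nabla\re(e^{-i\theta}\mathcal{S})=\xi,\qquad\nabla\ip{\chi}{M}=-i[\chi,W].
\end{equation}
Invariance of $\mathcal{S}$ gives $\ip{W\times W-\rho}{[\chi,W]}=0$, so these two gradients are orthogonal. Hence, along any solution of (\ref{ODE}):
\begin{equation}\label{Mono}
\mathcal{S}(W)'=e^{i\theta}|\xi|^{2},\qquad\ip{M'}{\varphi}=|[\varphi,W]|^{2}.
\end{equation}
The first identity is the invariant form of Lewis's energy identity. The orthogonality also shows that $M$ is conserved by the flow $W'=\xi(W)$.

Expanding by the Jacobi identity gives the Weitzenb\"ock formula
\[
|W\times W|^{2}+|M|^{2}=|\alpha\times\alpha|^{2}+|\beta\times\beta|^{2}+\sum_{a,b}|[\alpha_{a},\beta_{b}]|^{2}.
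\]
For real $v$ we have $|v|^{2}=\ip{\rho}{v\times v}\le|\rho||v\times v|$. We deduce:
\begin{gather}
|W\times W|^{2}+|M|^{2}\ge\frac{|W|^{4}}{2|\rho|^{2}},\label{Coercive}\\
U(W):=|\xi|^{2}+|M|^{2}=|\beta\times\beta-\rho|^{2}+|\alpha\times\alpha|^{2}+\sum_{a,b}|[\alpha_{a},\beta_{b}]|^{2}+2|\alpha|^{2}.\label{U}
\end{gather}
In particular, the zero set of $U$ is $\mathcal{C}$.

\begin{proposition}\label{MaxPrinciple}
If $y\in\Mt$ and $s\le s_{0}<0$, then $|\varphi(s)|\le\frac12|M(W(s_{0}))|$.
\end{proposition}
\begin{proof}
Put $\psi=m\varphi$, so that $\psi'=mM$ and $\psi\to0$ at $-\infty$. By (\ref{Mono}), $\ip{\psi}{M}$ is nondecreasing, hence nonnegative. Thus $|\psi|$ is nondecreasing. On the interval where $\psi\ne0$, the function $k=\ip{\psi}{M}/|\psi|$ satisfies $|\psi|'=mk$ and
\[
k'=\frac{m}{|\psi|}\big(|M|^{2}-k^{2}+|[\varphi,W]|^{2}\big)\ge0.
\]
Therefore $|\psi(s)|\le|M(W(s_{0}))|\int_{-\infty}^{s}m$. Since $m'\ge2m$, the integral is at most $m(s)/2$.
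\end{proof}
We call $y\in\Mt$ \emph{balanced} if $M(W)\equiv0$. By the proposition and (\ref{ODE}), this is equivalent to $c\equiv0$, and also to $M(W(s))\to0$ as $s\to0$. It is thus a condition on the asymptotics of $A$.

The last observation is a standard consequence of the {\L}ojasiewicz inequality \cite{Loj}.
\begin{proposition}\label{Converge}
Let $\mathcal{F}$ be a real polynomial and $x(\sigma)$, $\sigma\ge0$, a bounded curve with $\dot x=\nabla\mathcal{F}(x)+O(e^{-\sigma})$. Then $x$ converges to a critical point. If $\mathcal{F}$ is Morse-Bott, it does so exponentially.
\end{proposition}
\begin{proof}
Put $\nu=|\nabla\mathcal{F}(x)|+e^{-\sigma}$. For large $C$, the function $g=\mathcal{F}(x)-Ce^{-2\sigma}$ satisfies $\dot g\ge\nu^{2}/4$. It increases to a limit $g_{\infty}$, and $\nu\to0$ by uniform continuity. Near the compact limit set of $x$ we have $|\mathcal{F}-g_{\infty}|^{\gamma}\le C|\nabla\mathcal{F}|$ for some $\gamma\in[\frac12,1)$, with $\gamma=\frac12$ in the Morse-Bott case. So $E=g_{\infty}-g$ eventually satisfies $E^{\gamma}\le C\nu$, and $|\dot x|\le C\nu\le-C\frac{d}{d\sigma}E^{1-\gamma}$. The curve therefore has finite length. If $\gamma=\frac12$, then also $E\le-C\dot E$, which gives the rate.
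\end{proof}

\subsection{Short Time Existence and Uniqueness}\label{Short}
By (\ref{Grad}), the system (\ref{ODE}) reads
\[
y'=\nabla\mathcal{F}(y)-(0,(p-2)\varphi),\qquad\mathcal{F}=\re(e^{-i\theta}\mathcal{S})+\ip{\varphi}{M}-|\varphi|^{2}.
\]
Define $D:\z_{\lambda}\to V$ and $H:V\to V$ by $D\chi=[\chi,w]$ and $Hv=2w\times v$. Then $H$ is symmetric and $\ker D=\z_{\mu}$. Let $V_{\mu}=(\operatorname{im}D)^{\perp}\subset V$, so that $\dim V_{\mu}=n$.

\begin{proposition}\label{Hessian}
We have $\ker H=\operatorname{im}D$ and $n\ge1$. The function $\mathcal{F}$ is Morse-Bott, and its critical set $\mathcal{C}\times\{0\}$ is a finite union of $Z_{\lambda}$-orbits. Its Hessian at $(w,0)$ has $d$ positive eigenvalues.
\end{proposition}
\begin{proof}
Invariance gives $HD=0$. If $Hv=0$, the map $K_{i}\mapsto0$, $N_{i}\mapsto v_{i}$ is a $1$-cocycle on $\mathfrak{spin}(4)$ with values in $\g$. By Whitehead's lemma it equals $[\chi,d\mu(\cdot)]$ for some $\chi$. Then $\chi\in\z_{\lambda}$ and $v=D\chi$. Since $H\rho=2w\ne0$, we get $n\ge1$.

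At a critical point, $\xi=i[\varphi,W]$ and $M=2\varphi$. By orthogonality, $\xi=[\varphi,W]=0$. Then $2|\varphi|^{2}=\ip{\varphi}{M}=\sum\ip{[\varphi,\alpha_{i}]}{\beta_{i}}=0$. So $\varphi=0$ and $U=0$, and the critical set is $\mathcal{C}\times\{0\}$.

The Hessian at $(w,0)$ is
\[
(\dot W,\dot\varphi)\mapsto\big(e^{i\theta}H\overline{\dot W}-iD\dot\varphi,\ -D^{\star}\dot\alpha-2\dot\varphi\big).
\]
On $V_{\mu}\otimes\C$ it is invertible and anticommutes with $i$, so it has $n$ eigenvalues of each sign. It vanishes on the real space $\operatorname{im}D$ and equals $-2$ on $\z_{\mu}$. The rest splits into $d-n$ blocks $\left(\begin{smallmatrix}0&-\kappa\\-\kappa&-2\end{smallmatrix}\right)$, one for each singular value $\kappa>0$ of $D$. Each block has one eigenvalue of each sign. The kernel is thus tangent to the orbit of $w$. The same holds at every point of the compact set $\mathcal{C}$, so each orbit is open in it.
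\end{proof}

Propositions \ref{Converge} and \ref{Hessian} and theorem \ref{KW} yield a removable singularity statement.
\begin{proposition}\label{Removable}
A solution of (\ref{ODE}) on $(-\infty,0)$ which is bounded near $-\infty$ converges exponentially to $(\tilde w,0)$ for some $\tilde w\in\mathcal{C}$. It is a smooth instanton on the corresponding bundle $P_{\tilde\mu}$.
\end{proposition}

Now adjoin the equation $u'=2u$ to make (\ref{ODE}) autonomous. By proposition \ref{Hessian}, $\mathcal{O}=Z_{\lambda}w\times\{0\}\times\{0\}$ is a compact normally hyperbolic manifold of equilibria. We apply the unstable manifold theorem (Hirsch-Pugh-Shub \cite{HPS}, theorem 4.1). It provides a neighbourhood $\mathcal{N}$ of $\mathcal{O}$, and a smooth disc through each point of $\mathcal{O}$ tangent to the positive eigenspaces. Any backward trajectory that stays in $\mathcal{N}$ lies in one of these discs and converges exponentially to its centre, with uniform constants.

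Let $\mathcal{D}$ be the disc through $(w,0,0)$. It has dimension $d+1$, and $u$ is one of its coordinates. The germs of instantons along $S^{4}\subset X^8$ on $P_{\mu}$ are therefore locally parameterised by the $d$-dimensional slices $\mathcal{D}\cap\{u=\text{const}\}$.

The uniform exponential bound gives uniform $W^{1,q}$ bounds near $0$ in the proof of theorem \ref{KW}, and hence uniform bounds on all derivatives. So the topology of $\Mt$ is that of uniform convergence of $y$ on every half-line $(-\infty,s_{0}]$.

\subsection{A Priori Bounds and Behaviour at Infinity}
\begin{theorem}\label{AC}
Every $A\in\Mt$ satisfies $|F_{A}|\le C(1+\operatorname{dist}(\cdot,S^{4}))^{-2}$ outside a fixed neighbourhood of $S^{4}$. It converges at infinity to an invariant $\mathrm{G}_{2}$ instanton on the link $\Spin(5)/\Spin(3)$. The limit is $A^{\mathrm{can}}$ if and only if $y$ is bounded.
\end{theorem}
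The main ingredient is a universal bound of Keller-Osserman type.
\begin{proposition}\label{KO}
Every $y\in\Mt$ satisfies $|y(s)|\le C(1+|s|^{-1})$. Every solution of $W'=\xi(W)$ on $(-\infty,T)$ with $M\equiv0$ and $T\le\infty$ satisfies $|W(s)|\le C(1+(T-s)^{-1})$.
\end{proposition}
\begin{proof}
Differentiating (\ref{ODE}) gives $\xi'=2\overline W\times(W\times W-\rho)+i[\varphi,\xi]$, and then
\begin{equation}\label{Second}
W''=2\overline W\times(W\times W-\rho)-i[M-p\varphi,W]-[\varphi,[\varphi,W]].
\end{equation}
Put $\nu=|W|^{2}$. Since $\re\ip{-i[\chi,W]}{\overline W}=2\ip{\chi}{M}$, we find:
\[
\tfrac12\nu''=|W'|^{2}+2|W\times W|^{2}-2|\beta|^{2}+2|\alpha|^{2}+2|M|^{2}-2p\ip{\varphi}{M}+|[\varphi,W]|^{2}.
\]
We have $2p\ip{\varphi}{M}\le p|[\varphi,W]||W|\le|[\varphi,W]|^{2}+p^{2}\nu/4$. With (\ref{Coercive}), this yields
\[
\nu''\ge\epsilon\nu^{2}-(4+p^{2}/2)\nu,\qquad\epsilon=2/|\rho|^{2}.
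\]
Suppose that $4+p^{2}/2\le K$ on $[s_{0}-\ell,s_{0}+\ell]$. Put $L=(24\ell^{-2}+K)/\epsilon$ and
\[
\bar\nu(s)=\frac{L\ell^{4}}{(\ell^{2}-(s-s_{0})^{2})^{2}}.
\]
Then $\bar\nu\ge L$ and $\bar\nu''\le24\bar\nu^{2}/(L\ell^{2})\le\epsilon\bar\nu^{2}-K\bar\nu$. If $\nu/\bar\nu$ had maximum $\kappa>1$, it would be attained in the interior. There we would have $\nu''\le\kappa\bar\nu''<\epsilon\nu^{2}-K\nu$, a contradiction. So $\nu(s_{0})\le L$.

Taking $\ell=\min(1,|s_{0}|/2)$ bounds $W$. Proposition \ref{MaxPrinciple} then bounds $\varphi$ for $s\le-1$. For $s>-1$ we integrate $|\varphi|'\le|M|\le Cs^{-2}$. For the second assertion, the terms involving $p$ are absent and we take $\ell=\min(1,(T-s_{0})/2)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{AC}]
As $t\to\infty$, both $|s|$ and $ds/d\tau$ are asymptotic to $\sqrt{3/2}\,t^{-1}$. By proposition \ref{KO} and (\ref{ODE}), the functions $a,b,c$ and their $\tau$-derivatives are bounded for $t\geq1$. The vectors $\partial_{\tau},Y_{0},Y_{i},N_{i}$ have length comparable to $t^{3/4}$, so (\ref{Curv}) gives the curvature bound.

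Put $\sigma=-\log|s|$ and $\hat y=|s|y$. Then $\hat y$ is bounded for $\sigma\ge0$, and $d\hat y/d\sigma=\nabla\mathcal{F}_{\infty}(\hat y)+O(e^{-2\sigma})$ with
\[
\mathcal{F}_{\infty}=\tfrac13\re\big(e^{-i\theta}\ip{W\times W}{W}\big)+\ip{\varphi}{M}-\tfrac12|W|^{2}-\tfrac94|\varphi|^{2}.
\]
By proposition \ref{Converge}, $\hat y$ converges and its derivative tends to zero. The same follows for $(a,b,c)$. Passing to the limit in the instanton equation, we get a radially constant Spin(7) instanton on the asymptotic cone. This is a $\mathrm{G}_{2}$ instanton on the link.

If $y$ is bounded, then $(a,b,c)=O(t^{-1})$. For the converse, the sign of the term $-p\varphi$ gives $(1+|y|)'\le C_{0}(1+|y|)^{2}$ for a constant $C_{0}$. Consequently, a solution which satisfies
\begin{equation}\label{Escape}
1+|y(s_{0})|<\frac{1}{C_{0}|s_{0}|}
\end{equation}
at one time $s_{0}$ continues to $s=0$ and is bounded. An unbounded solution violates (\ref{Escape}) at all times, so its limit $\lim\hat y$ is nonzero.
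\end{proof}

\section{The Moduli Space}
\subsection{Dimension and Compactness}
Let $\Mt^{\circ}\subset\Mt$ consist of the instantons asymptotic to $A^{\mathrm{can}}$. It contains the HYM connection $A_{\mu}$ given by $y\equiv(w,0)$.
\begin{theorem}\label{General}
Let $G$ be compact and connected, let $\mu$ be nontrivial and let $\theta\in[0,2\pi)$.
\begin{enumerate}
\item $\Mt^{\circ}$ is open in $\Mt$ and is a manifold of dimension $d$. Its HYM locus is a nonempty submanifold of codimension $n\ge1$.
\item Every sequence in $\Mt$ has a subsequence converging smoothly on compact subsets of $X^{8}-S^{4}$ to an invariant instanton on a bundle $P_{\tilde\mu}$ with $\tilde\mu|_{\Spin(3)}=\lambda$.
\item $\Mt$ is noncompact if and only if either $\theta=0$ and $e^{+}\ne0$, or $\theta=\pi$ and $e^{-}\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. A bounded solution satisfies (\ref{Escape}) for $s_{0}$ near $0$. So do all solutions with nearby germs along $S^{4}$, which are therefore global and bounded. Thus $\Mt^{\circ}$ is open, and evaluation at a very negative time identifies it locally with an open subset of a slice of $\mathcal{D}$.

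Since $\ker H=\operatorname{im}D$, the set $\{\xi=0\}\subset V_{\C}$ coincides near $Z_{\lambda}w$ with the orbit of the complexification of $Z_{\lambda}$. Its product with the $(\varphi,u)$-space is invariant under the flow. The linearisation along this product has $d-n+1$ positive eigenvalues, by the proof of proposition \ref{Hessian}. Its unstable disc is a submanifold of $\mathcal{D}$ of codimension $n$, transverse to the slices. By proposition \ref{ODEprop}, it consists of the HYM germs.

2. By proposition \ref{KO}, a subsequence $y_{k}$ converges locally uniformly to a solution $y$ which is bounded near $-\infty$. Apply proposition \ref{Removable}, and let $(\tilde w,0)$ be the limit of $y$ at $-\infty$.

3. Integrate (\ref{Mono}) along $y_{k}$, let $k\to\infty$ and then let $s\to-\infty$. We obtain:
\[
\mathcal{S}(\tilde w)-\mathcal{S}(w)=e^{i\theta}E,\qquad E=\lim_{s\to-\infty}\lim_{k\to\infty}\int_{-\infty}^{s}|\xi(W_{k})|^{2}\ge0.
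\]
On $\mathcal{C}$, the function $\mathcal{S}(v)=-\frac23\ip{\rho}{v}$ is real. It is largest at $-\rho$ and smallest at $\rho$, because $|v|=|\rho|$. Outside the two listed cases, we either have $e^{i\theta}\notin\R$, or $(\theta,w)=(0,-\rho)$, or $(\theta,w)=(\pi,\rho)$. In each of these situations $E=0$.

Given $\delta>0$, we can then choose $s_{0}\le-1$ such that for all large $k$:
\[
\int_{-\infty}^{s_{0}}|\xi(W_{k})|^{2}<\delta,\qquad|M(W_{k}(s_{0}))|<\delta,\qquad e^{2s_{0}}<\delta.
\]
Proposition \ref{MaxPrinciple} gives $|\varphi_{k}|\le\delta/2$ on $(-\infty,s_{0}]$. The $y_{k}$ and their first two derivatives are uniformly bounded there. By interpolation, $\xi(W_{k})$ and $\varphi_{k}'$ are uniformly small on $(-\infty,s_{0}]$ when $\delta$ is small. So are $M=\varphi_{k}'+p\varphi_{k}$ and $U(W_{k})$. Thus $W_{k}$ stays near $\mathcal{C}$ and, by connectedness, near $Z_{\lambda}w$. For small $\delta$ the trajectories remain in $\mathcal{N}$ up to time $s_{0}$, and hence lie in $\mathcal{D}$. The uniform exponential bound now shows that $\tilde w=w$ and $y_{k}\to y$ in $\Mt$.

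Finally let $\theta=0$ and $e^{+}\ne0$. Since $e^{\pm}\times e^{\pm}=e^{\pm}$ and $e^{+}\times e^{-}=0$, the formula
\[
W=w-\frac{2\kappa u}{1+\kappa u}\,e^{+},\qquad\varphi=0
\]
defines an element of $\Mt$ for every $\kappa\ge0$. As $\kappa\to\infty$ these converge pointwise to $w-2e^{+}\ne w$, so they have no limit point in $\Mt$. The case $\theta=\pi$ follows from the symmetry $W\mapsto-W$.
\end{proof}
As an example, take $G=\mathrm{SU}((k+1)^{2})$ and $\mu=\mathrm{Sym}^{k}\C^{2}\boxtimes\mathrm{Sym}^{k}\C^{2}$. The Clebsch-Gordan formula gives $d=3k$ and $n=2k$, and $Z_{\mu}$ is the centre of $G$. We obtain moduli spaces of dimension $3k$ with HYM loci of dimension $k$.

\subsection{The Balanced Instantons}
Let $\Mt^{\mathrm{bal}}\subset\Mt$ be the balanced locus and let $\mathbb{B}$ be the closed unit ball of $V_{\mu}$.
\begin{theorem}\label{Ball}
There is a closed subset $\Sigma\subset\partial\mathbb{B}$ and a $Z_{\mu}$-equivariant homeomorphism
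\[
\Mt^{\mathrm{bal}}\cong\mathbb{B}-\Sigma
\]
with the following properties.
\begin{enumerate}
\item The centre is $A_{\mu}$, and it is the only balanced HYM connection.
\item The open ball consists of the balanced instantons asymptotic to $A^{\mathrm{can}}$.
\item $\Sigma$ is empty if $\theta\ne0,\pi$. Otherwise it is the set of nonflat invariant connections on $\R^{4}\times G$, in radial gauge, with $\star F=e^{i\theta}F$, modulo dilation. These have finite energy.
\end{enumerate}
If $\dim Z_{\lambda}=\dim Z_{\mu}$, then $\Mt^{\mathrm{bal}}=\Mt$.
\end{theorem}
The last hypothesis holds whenever $\mu$ factors through one copy of Sp(1). This covers every bundle for $G$ of rank one and for $G=\mathrm{U}(2),\mathrm{SU}(3),\mathrm{U}(3)$. It also holds whenever $A^{\mathrm{can}}$ has finite stabiliser.

\begin{proof}
Put $f=\re(e^{-i\theta}\mathcal{S})$. A balanced instanton is a trajectory of the autonomous flow $W'=\nabla f$ which leaves $w$. Conversely, $M$ is conserved along such a trajectory and vanishes at $w$, so $(W,0)$ solves (\ref{ODE}).

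By the proof of proposition \ref{Hessian}, the local unstable manifold of $w$ for this flow is an $n$-disc. Its tangent space is $e^{i\theta/2}(V_{+}\oplus iV_{-})\cong V_{\mu}$, where $V_{\pm}$ are the positive and negative spaces of $H$. On this disc $f$ has a nondegenerate minimum at $w$. By the equivariant Morse lemma, a level set slightly above the minimum is identified with $\partial\mathbb{B}$. Each nonconstant trajectory leaving $w$ crosses it exactly once.

For $x\in\partial\mathbb{B}$, let $W_{x}$ be the trajectory with $W_{x}(0)=x$, and let $(-\infty,T(x))$ be its maximal domain. We claim that $T:\partial\mathbb{B}\to(0,\infty]$ is continuous. Lower semicontinuity holds for any ODE. Suppose that $x_{k}\to x$ and $T(x_{k})\ge T_{1}>T(x)$. Proposition \ref{KO} bounds the $W_{x_{k}}$ uniformly on $(-\infty,T(x)]$. Then $W_{x}$ is bounded, which contradicts maximality.

The nonconstant balanced instantons are exactly the translates $W_{x}(\cdot+\sigma)$ with $\sigma\in\R$ and $\sigma\le T(x)$. Put $q(\sigma)=e^{\sigma}/(1+e^{\sigma})$ and $q(\infty)=1$. The map
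\[
W_{x}(\cdot+\sigma)\mapsto\frac{q(\sigma)}{q(T(x))}\,x,\qquad A_{\mu}\mapsto0
\]
is an equivariant homeomorphism onto $\mathbb{B}-\Sigma$, where $\Sigma=T^{-1}(\infty)$. Continuity at the centre follows from $q(T(x))\ge\frac12$. Since $\xi=W'$, only the constant trajectory is HYM. A translate is bounded exactly when $\sigma<T(x)$, so theorem \ref{AC} gives the second property.

Let $x\in\Sigma$. By proposition \ref{KO}, $W_{x}$ is bounded on $\R$. As $\varphi=M=0$, equation (\ref{Second}) reads $W''=\frac12\nabla U$. By (\ref{U}), $\ip{\alpha''}{\alpha}\ge2|\alpha|^{2}$. Hence $|\alpha|^{2}$ is a bounded convex function on $\R$ which tends to $0$ at $-\infty$, and so $\alpha\equiv0$. Now $\beta'=e^{i\theta}(\beta\times\beta-\rho)$ is real and nonzero, which forces $e^{i\theta}=\pm1$. This equation says that $\star F_{B}=e^{i\theta}F_{B}$ on $\R^{4}$. The energy is a multiple of $\int|\beta'|^{2}$, which is finite by (\ref{Mono}). Conversely, any nonflat invariant solution on $\R^{4}$ gives a trajectory with $T=\infty$. Dilations act by translating $s$.

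Finally, suppose that $n=d$. The product of the $n$-disc above with $\{\varphi=0\}$ and the $u$-axis lies in $\mathcal{D}$ near $(w,0,0)$ and has the same dimension. It is thus a neighbourhood of $(w,0,0)$ in $\mathcal{D}$. Every element of $\Mt$ is then balanced near $-\infty$, and hence everywhere.
\end{proof}
If a sequence $W_{x_{k}}(\cdot+\sigma_{k})$ approaches $x\in\Sigma$, then $\sigma_{k}\to\infty$. Its dilates $W_{x_{k}}$ converge to $W_{x}$. So $x$ is the bubble that forms in the directions normal to $S^{4}$.

\subsection{Structure Group SO(3): Explicit Solution}\label{SO3}
Let $\g=\mathfrak{so}(3)$. Then $V=\R\rho$, $\z_{\lambda}=0$ and $w=\pm\rho$. By the symmetry $W\mapsto-W$, it suffices to treat $w=\rho$. Writing $W=\mathsf{w}\rho$, the system (\ref{ODE}) becomes $\mathsf{w}'=e^{i\theta}(\bar{\mathsf{w}}^{2}-1)$. Recall from (\ref{s}) that
\[
u=\frac{\sqrt{2t^{2}+3}-\sqrt3}{\sqrt{2t^{2}+3}+\sqrt3}\in[0,1).
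\]
\begin{theorem}\label{Explicit}
The invariant instantons on the bundle with $w=\rho$ are precisely the following:
\begin{align*}
\theta=0:&\quad\mathsf{w}=\frac{1-\kappa u}{1+\kappa u},&&\kappa\ge-1,\\
0<\theta<2\pi:&\quad\mathsf{w}=1-\frac{6e^{i\theta/2}\kappa u(1+i\kappa u)}{\im\big(e^{i\theta/2}(1+i\kappa u)^{3}\big)},&&-\tan\frac{\theta}{6}\le\kappa\le\tan\frac{2\pi-\theta}{6}.
\end{align*}
\end{theorem}
\begin{proof}
For $\theta=0$ the unstable manifold of $1$ is real, and we solve $\mathsf{w}'=\mathsf{w}^{2}-1$. Otherwise, write a nonconstant solution as $\mathsf{w}=1+\varrho e^{i(\vartheta+\theta/2)}$ with $\varrho\in\R-0$. The unstable direction is $e^{i\theta/2}\R$, so we may take $\vartheta\to0$ at $-\infty$. By (\ref{Mono}), $e^{-i\theta}\big((\mathsf{w}-1)^{2}+\frac13(\mathsf{w}-1)^{3}\big)$ is real. This means that
\[
\varrho\sin(3\vartheta+\theta/2)=-3\sin2\vartheta.
\]
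Consequently
\[
\vartheta'=\im\frac{\mathsf{w}'}{\mathsf{w}-1}=-2\sin2\vartheta-\varrho\sin(3\vartheta+\theta/2)=\sin2\vartheta,
\]
and $\tan\vartheta=\kappa u$. Substituting gives the formula. The solution blows up exactly when $\vartheta$ reaches $-\theta/6$ or $(2\pi-\theta)/6$. Requiring that this does not happen for $u<1$ gives the range of $\kappa$.
\end{proof}
The scalar functions $a,b$ of \cite{Pap} are related to ours by $a_{i}=-a\rho_{i}$ and $b_{i}=-b\rho_{i}$. The bundle $P_{\pi_{2}}$ there has $w=\rho$, and we recover its half-open family. The bundle $P_{\pi_{1}}$ has $w=-\rho$, so it corresponds to $\theta=\pi$ above. With the parameter $a_{0}=\frac{da}{dt}(0)=\kappa$ of \cite{Pap}, its instantons are:
\[
a=\frac{6a_{0}u}{t\,(1-3a_{0}^{2}u^{2})},\qquad b=\frac{1+3a_{0}^{2}u^{2}}{\sqrt{t^{2}+1}\,(1-3a_{0}^{2}u^{2})},\qquad|a_{0}|\le\frac{1}{\sqrt3}.
\]
The two endpoints are
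\[
a=\pm\frac{t}{\sqrt{2t^{2}+3}},\qquad b=\frac{t^{2}+3}{\sqrt{3(t^{2}+1)(2t^{2}+3)}}.
\]
They converge to the $\mathrm{G}_{2}$ instantons $(a,b)=(\pm1/\sqrt2,1/\sqrt6)$.

\subsection{Bubbling Limits Which Are Not HYM}\label{Bubbles}
Take $\theta=0$. We call an instanton \emph{real} if $\alpha=\varphi=0$. Let $\mu_{+}$ be the extension of $\lambda$ that is trivial on $\mathrm{Sp}(1)_{-}$, which corresponds to $\rho\in\mathcal{C}$.
\begin{theorem}\label{Limits}
Every real instanton on $P_{\mu}$ is a $C^{\infty}_{\mathrm{loc}}$ limit, over $X^{8}-S^{4}$, of real instantons on $P_{\mu_{+}}$. For $G=\mathrm{G}_{2}$ one can arrange that $\mu\ne\mu_{+}$, that the limit is not HYM, and that both the limit and the approximating instantons have holonomy $\mathrm{G}_{2}$.
\end{theorem}
\begin{proof}
Write $\beta=\rho-2u\,\Theta(u)$. The equation $\beta'=\beta\times\beta-\rho$ becomes Nahm's equation
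\[
\frac{d\Theta}{du}=-\Theta\times\Theta,\qquad 0<u<1.
\]
For $0<\delta<1$, the function $\Theta_{\delta}(u)=(1-\delta)\,\Theta(\delta+(1-\delta)u)$ solves it on $[0,1)$. Then $\beta_{\delta}=\rho-2u\Theta_{\delta}$ tends exponentially to $\rho$ as $s\to-\infty$. By theorem \ref{KW}, it is a smooth instanton on $P_{\mu_{+}}$. As $\delta\to0$ it converges to $\beta$ on compact subsets of $0<u<1$.

Now let $\mu$ have image $\mathrm{SO}(4)\subset\mathrm{G}_{2}$. The complement of $\mathfrak{so}(4)$ in $\g_{2}$ is the irreducible $8$-dimensional representation $\mathrm{Sym}^{3}\boxtimes\mathrm{Sym}^{1}$, so $\mathfrak{so}(4)$ is a maximal subalgebra. Under Spin(3), $\g_{2}$ splits into irreducibles of dimensions $3,3,3,5$. Hence $\z_{\lambda}=0$ and $V=V_{0}\oplus V_{1}$, where $V_{0}=\mathrm{span}(e^{+},e^{-})$ and $V_{1}$ is the orthogonal line.

The operator $H$ preserves this splitting and is invertible by proposition \ref{Hessian}. Exchanging the two factors of Spin(4) changes its sign, so we may assume that $H>0$ on $V_{1}$. The unstable manifold of $w$ for the real flow is then not contained in $V_{0}$. After a translation in $s$, we get a real instanton $\beta$ on $P_{\mu}$ which takes a value outside $V_{0}$. It is nonconstant, so it is not HYM.

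In radial gauge, the holonomy algebra contains the values of the curvature along the reference ray. For a real instanton, (\ref{Curv}) shows that these include $\rho_{i}$ and $\beta_{i}(s)$ for all $s$. Their span contains $w_{i}$, and so strictly contains $\mathfrak{so}(4)$. They therefore generate $\g_{2}$. Finitely many of these values suffice, and generating $\g_{2}$ is an open condition. So the same holds for $\beta_{\delta}$ when $\delta$ is small.
\end{proof}
In rank one, the only real instanton on $P_{\pi_{1}}$ is the HYM connection. This accounts for the HYM limit found in \cite{Pap}.

\end{document}
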